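\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,portrait]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title[Fixed points, Hecke traces, and Mahler measures]{Fixed points, Hecke traces, and the Mahler measures of $x^3+y^3+1-kxy$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For fourteen quadratic and cubic irrational values of $k^3$, Tao and Guo expressed the Mahler measure of $x^3+y^3+1-kxy$ through the $L$-value of a weight two cusp form. We give a short proof of their theorem that can be checked by hand. The values of $k^3$ are derived from the two fixed points of the Fricke involution on $X_0(3)$: the quadratic ones by a Hecke trace, the cubic ones by a M\"obius transformation. The proof uses no class numbers, no singular moduli, no theory of complex multiplication and no numerical approximation.
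\end{abstract}

\maketitle

\section{Introduction}

The (logarithmic) Mahler measure of a non-zero polynomial $P(x,y)$ is the mean value of $\log|P|$ on the unit torus,
\[m(P)=\frac{1}{(2\pi)^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|P(e^{i\theta_1},e^{i\theta_2})|\,d\theta_1\,d\theta_2.\]
Since the work of Deninger \cite{Den97} and Boyd \cite{Boy98}, it has been expected that $m(P)$ is often an $L$-value when $P=0$ is an elliptic curve. One of the basic examples is the Hesse family $Q_k(x,y)=x^3+y^3+1-kxy$. Multiplying $x$ by a cube root of unity shows that $m(Q_k)$ is a function of $k^3$, and we follow Samart \cite{Sam15} in writing
\[m_3(k^3)=3m(Q_k).\]

Rodriguez Villegas turned this function into a lattice sum. Let $\mathcal H$ be the upper half plane, let $q=e^{2\pi i\tau}$ and $\chi=\left(\frac{-3}{\cdot}\right)$, and put
\[t(\tau)=27+\Bigl(\frac{\eta(\tau)}{\eta(3\tau)}\Bigr)^{12},\qquad
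\mathcal F'=\bigl\{\tau\in\mathcal H : |\re\tau|\leqslant\tfrac12,\ |3\tau\pm1|\geqslant1\bigr\}.\]
These are a Hauptmodul and a fundamental domain for $\Gamma_0(3)$. We need his formula only on the region
\[U=\bigl\{k^3 : |k|>3\ \text{ or }\ \re k<-\tfrac32\bigr\}.\]

\begin{thm}[Rodriguez Villegas {\cite[\S14]{RV99}}]\label{RVthm}
If $\tau\in\mathcal F'$ and $t(\tau)\in U$, then
\begin{equation}\label{RVformula}
m_3(t(\tau))=\frac{81\sqrt3\,\im\tau}{4\pi^2}\sum_{(m,n)\neq(0,0)}\frac{\chi(n)\re(3m\tau+n)}{|3m\tau+n|^4}.
\end{equation}
\end{thm}

At a CM point, that is, an imaginary quadratic $\tau$, the sum is an $L$-value of a theta series. The known evaluations of $m_3(-216)$, $m_3(54)$ and $m_3(6-6\sqrt[3]2+18\sqrt[3]4)$ in \cite{RV99,Rog11,Sam15} all belong to such points. Tao and Guo added fourteen more in the main theorem of \cite{TG25}.

\begin{thm}[Tao and Guo {\cite[Theorem 1.2]{TG25}}]\label{main}
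For each row of Table \ref{forms}, the series
\begin{equation}\label{defF}
\frac1{4c}\sum_{m,n\in\Z}\chi(n)(bm+2cn)\,q^{am^2+bmn+cn^2}
\end{equation}
has leading coefficient $1$ and lies in $\mathcal S_2(\Gamma_0(N))$, where $N$ is the subscript in its name. With $\alpha=17766-7047\sqrt[3]2-5589\sqrt[3]4$ and $\beta=243\sqrt3(29\sqrt[3]2-23\sqrt[3]4)$, one has
\begin{gather}
m_3\bigl(-4320-1944\sqrt5\bigr)=\frac{405}{4\pi^2}L(F_{225},2),\label{id1}\\
m_3\bigl(-163296-35640\sqrt{21}\bigr)=\frac{567}{4\pi^2}L(F_{441},2),\label{id2}\displaybreak[1]\\
\begin{gathered}
m_3\bigl(729+405\sqrt3\bigr)=\frac{81}{\pi^2}L(F_{144},2),\\
m_3\bigl(729-405\sqrt3\bigr)=\frac{324}{\pi^2}L(\widetilde F_{144},2),
\end{gathered}\label{id3}\displaybreak[1]\\
\begin{gathered}
m_3\bigl(17766+14094\sqrt[3]2+11178\sqrt[3]4\bigr)=\frac{243}{2\pi^2}L(F_{108},2),\\
m_3(\alpha\pm i\beta)=\frac{486}{\pi^2}L(\widetilde F_{108},2),
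\end{gathered}\label{id4}\displaybreak[1]\\
\begin{gathered}
m_3\bigl(-216(18964+13149\sqrt[3]3+9117\sqrt[3]9)\bigr)=\frac{729}{4\pi^2}L(F_{243},2),\\
m_3\bigl(-108(37928\!-\!13149\sqrt[3]3(1\!\pm\! i\sqrt3)\!-\!9117\sqrt[3]9(1\!\mp\! i\sqrt3))\bigr)\!=\!\frac{5103}{4\pi^2}L(\widetilde F_{243},2),
\end{gathered}\label{id5}\displaybreak[1]\\
m_3\bigl(6+3\sqrt[3]2-9\sqrt[3]4\pm3i\sqrt3(\sqrt[3]2+3\sqrt[3]4)\bigr)=\frac{81}{2\pi^2}L(G_{108},2),\label{id6}\\
m_3\bigl(96-28\sqrt[3]3+36\sqrt[3]9\pm4i\sqrt3(7\sqrt[3]3+9\sqrt[3]9)\bigr)=\frac{243}{4\pi^2}L(G_{243},2).\label{id7}
\end{gather}
\end{thm}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|cccc|cccc|}
\hline
Form & $(a,b,c)$ & $f$ & $\tau$ & Form & $(a,b,c)$ & $f$ & $\tau$\\
\hline
$F_{225}$ & $(21,3,1)$ & $5$ & $(3+5\sqrt{-3})/6$ & $\widetilde F_{108}$ & $(9,6,4)$ & $6$ & $(1+\sqrt{-3})/4$\\
$F_{441}$ & $(39,3,1)$ & $7$ & $(3+7\sqrt{-3})/6$ & $F_{243}$ & $(63,3,1)$ & $9$ & $(1+3\sqrt{-3})/2$\\
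$F_{144}$ & $(12,0,1)$ & $4$ & $2\sqrt{-3}/3$ & $\widetilde F_{243}$ & $(9,3,7)$ & $9$ & $(1+3\sqrt{-3})/14$\\
$\widetilde F_{144}$ & $(3,0,4)$ & $4$ & $\sqrt{-3}/6$ & $G_{108}$ & $(4,2,1)$ & $2$ & $(1+\sqrt{-3})/3$\\
$F_{108}$ & $(27,0,1)$ & $6$ & $\sqrt{-3}$ & $G_{243}$ & $(7,1,1)$ & $3$ & $(1+3\sqrt{-3})/6$\\
\hline
\end{tabular}
\smallskip
\caption{The ten forms. Here $b^2-4ac=-3f^2$ and $\tau=(b+f\sqrt{-3})/(6c)$.}
\label{forms}
\end{table}

In \cite[Table 1]{TG25} the linear factor of \eqref{defF} is listed as $r(lm+sn)$; it equals $(bm+2cn)/(4c)$ in every row.

Given Theorem \ref{RVthm}, the main task is to find $t(\tau)$ exactly at the ten points of Table \ref{forms}. Tao and Guo located these points by a computer search through the discriminants of class number at most $3$. They then determined $j(\tau)$ for seven discriminants, combining numerical values with the integrality of class polynomials, whose coefficients here reach $31$ digits. Finally they singled out $t(\tau)$ numerically among the roots of the quartic $t(t+216)^3=j(t-27)^3$. We know of no other proof of their theorem. Recent work on a related three-variable family also relies on the computer, in the form of interval arithmetic \cite{Zhe26}.

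Our proof keeps their points and their use of theta series, but never passes through $j$. The Fricke involution has two fixed points on $X_0(3)$, at which $t=0$ and $t=54$. The first is the elliptic point. Its threefold symmetry collapses the Hecke sums of index $4$, $5$ and $7$ to two terms, and so all four quadratic values are read off from one power series. All ten cubic values come from substituting the cube roots of $54$ and $24$ into two rational functions. A single proposition then supplies the level, the normalization and the constant for all the forms.

The tools themselves are not new. Lemma \ref{trace} is a level $3$ case of a formula of Asai, Kaneko and Ninomiya \cite{AKN97}; see Ahlgren \cite{Ahl03} for genus zero groups, and Beneish and Larson \cite{BL15} for Hecke operators applied to traces of CM values of Hauptmoduln. The rules \eqref{krules} are the classical tetrahedral symmetries of the Hesse parameter. Some of the real values are also known in another notation: $t\bigl((1+i\sqrt{n/3})/2\bigr)=27(1-\lambda_n^2)$ for Ramanujan's invariant $\lambda_n$, and $\lambda_{25},\lambda_{49},\lambda_{81}$ are among the values treated by Berndt, Chan, Kang and Zhang \cite{BCKZ02}, whose methods include modular equations and cubic theta functions. We assume none of these values.

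The plan is the following. Section \ref{values} computes the values of $t$, and Section \ref{cusp} deduces Theorem \ref{main}. These two sections replace the proof in \cite{TG25}, where Theorem \ref{RVthm} is quoted. So that no statement about Mahler measures is taken on trust, Section \ref{lattice} proves that theorem as well. Section \ref{remarks} comments on the scope of the argument.

\section{CM points and their values}\label{values}

Write $\omega=e^{2\pi i/3}$ and $D=q\,d/dq$. The function $t=q^{-1}+15+O(q)$ identifies $X_0(3)$ with $\mathbb P^1(\C)$, and it takes the values $\infty$ and $27$ at the cusps $i\infty$ and $0$. The group $\Gamma_0(3)$ has one class of elliptic points. It is represented by
\[\rho=\frac{3+\sqrt{-3}}6,\quad\text{the fixed point of}\quad R=\begin{pmatrix}2&-1\\3&-1\end{pmatrix},\quad R^3=-I.\]
We use the cubic theta functions
\[A=\sum_{m,n\in\Z}q^{m^2+mn+n^2},\qquad B=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad C=\frac{3\eta(3\tau)^3}{\eta(\tau)}\]
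and their standard identities (see \cite[Chapter 33]{Ber98} and \cite[Chapter 3]{Coo17})
\begin{gather}
A^3=B^3+C^3,\qquad A(\tau)-C(\tau)=B(\tau/3),\label{cubic1}\\
A^2=-12\,D\log\frac{\eta(\tau)}{\eta(3\tau)},\qquad B^3=1-9\sum_{d,m\geqslant1}\chi(d)d^2q^{dm}.\label{cubic2}
\end{gather}
By \eqref{cubic1}, $t$ is the cube of
\[k(\tau):=\frac{3A}{C}=3+\Bigl(\frac{\eta(\tau/3)}{\eta(3\tau)}\Bigr)^3\in q^{-1/3}\Z[[q]].\]
In particular $t(-\bar\tau)=\overline{t(\tau)}$. From this expansion and $\eta(-1/\tau)=\sqrt{\tau/i}\,\eta(\tau)$ we get
\begin{gather}
k(\tau+1)=\bar\omega\,k(\tau),\qquad k(-1/\tau)=3+\frac{27}{k(\tau)-3},\label{krules}\\
t\Bigl(-\frac1{3\tau}\Bigr)=27+\frac{729}{t(\tau)-27}.\label{fricke}
\end{gather}

The Fricke involution $\tau\mapsto-1/(3\tau)$ fixes $\sqrt{-3}/3$ and sends $\rho$ to $\rho-1$, so $t-27=\pm27$ at these two points. When $q$ is real, the product
\begin{equation}\label{product}
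t-27=q^{-1}\prod_{j\geqslant1,\ 3\nmid j}(1-q^j)^{12}
\end{equation}
has the sign of $q$. Therefore
\begin{equation}\label{seeds}
t(\rho)=0,\qquad t(\sqrt{-3}/3)=54.
\end{equation}

\subsection{The quadratic values}

By \eqref{cubic1} and \eqref{cubic2}, we have $-Dt/t=A^2(t-27)/t=B^3/A$. Call this series $\sum_{n\geqslant0}e_nq^n$. Long division gives
\begin{equation}\label{series}
\begin{split}
-\frac{Dt}{t}&=\frac{1-9q+27q^2-9q^3-117q^4+216q^5+27q^6-450q^7+\cdots}{1+6(q+q^3+q^4+2q^7+\cdots)}\\
&=1-15q+117q^2-717q^3+4269q^4-26010q^5\\
&\qquad+159687q^6-979896q^7+\cdots.
\end{split}
\end{equation}

Let $3\nmid n$, and let $\sigma(n)$ be the sum of the divisors of $n$. The integer matrices of determinant $n$ with lower left entry divisible by $3$ form $\sigma(n)$ cosets $\Gamma_0(3)M$, represented by $M=\left(\begin{smallmatrix}n/d&j\\0&d\end{smallmatrix}\right)$ with $d\mid n$ and $0\leqslant j<d$. Consider the Hecke sum $t_n(\tau)=\sum_M t(M\tau)$ over these cosets.

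\begin{lem}\label{trace}
We have $t_n(\rho)=e_n+15\sigma(n)$.
\end{lem}

\begin{proof}
Right multiplication by $\Gamma_0(3)$ permutes the cosets, so $t_n$ is $\Gamma_0(3)$-invariant. It is holomorphic on $\mathcal H$. It is finite at the cusp $0$, because each $M0=j/d$ has denominator prime to $3$ and is thus equivalent to $0$. Summing over $j$ shows that $t_n=q^{-n}+15\sigma(n)+O(q)$. Hence $t_n=P(t)$ for a polynomial $P$, and $t_n(\rho)=P(0)$.

For $r\geqslant1$, the series $t^r\cdot Dt/t=D(t^r)/r$ has no constant term. So $P(0)$ is the constant term of $t_n\cdot(-Dt/t)$, which is $e_n+15\sigma(n)$.
\end{proof}

\begin{pro}\label{quadratic}
We have
\begin{align*}
t\Bigl(\frac{2\sqrt{-3}}3\Bigr)&=729+405\sqrt3,& t\Bigl(\frac{3+5\sqrt{-3}}6\Bigr)&=-4320-1944\sqrt5,\\
t\Bigl(\frac{\sqrt{-3}}6\Bigr)&=729-405\sqrt3,& t\Bigl(\frac{3+7\sqrt{-3}}6\Bigr)&=-163296-35640\sqrt{21}.
\end{align*}
\end{pro}

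\begin{proof}
Let $n\in\{4,5,7\}$. Two of the terms of $t_n(\rho)$ are $x=t(n\rho)$ and $x'=t((\rho-1)/n)$. Since $(\rho-1)/n=-1/(3n\rho)$, equation \eqref{fricke} gives
\begin{equation}\label{norm}
(x-27)(x'-27)=729.
\end{equation}
At $n\rho$ we have $|q|<e^{-2\pi}<1/100$, so $|x-27|>100(1-12/99)>27$ by \eqref{product}. Then $|x'-27|<27$, and the three numbers $0,x,x'$ are distinct.

Right multiplication by $R$ permutes the cosets in orbits of size $1$ or $3$, and $t(M\rho)$ is constant on each orbit. If the coset of $M$ is fixed, then $MRM^{-1}$ lies in $\Gamma_0(3)$ and fixes $M\rho$. In that case $M\rho$ is an elliptic point, and $t(M\rho)=0$. As $\sigma(n)<9$, there are at most two orbits of size $3$, and they must carry the values $x$ and $x'$. Thus $t_n(\rho)=3(x+x')$. By Lemma \ref{trace} and \eqref{series},
\[s:=x+x'=1458,\ -8640,\ -326592\qquad\text{for }n=4,\ 5,\ 7.\]

Now \eqref{norm} says that $xx'=27s$. So $x$ and $x'$ are the roots of $X^2-sX+27s$, namely
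\[729\pm405\sqrt3,\qquad-4320\mp1944\sqrt5,\qquad-163296\mp35640\sqrt{21}.\]
The upper sign gives the root farther from $27$, which is $x$. Modulo $1$, the points $n\rho$ are $2\sqrt{-3}/3$, $(3+5\sqrt{-3})/6$ and $(3+7\sqrt{-3})/6$. The remaining point $\sqrt{-3}/6$ is the Fricke image of $2\sqrt{-3}/3$, so the value there is $x'$ for $n=4$.
\end{proof}

\subsection{The cubic values}

Put
\begin{align*}
u_2(\theta)&=17766+14094\theta+11178\theta^2,& v_2(\theta)&=6-6\theta+18\theta^2,\\
u_3(\theta)&=-216(18964+13149\theta+9117\theta^2),& v_3(\theta)&=96+56\theta-72\theta^2.
\end{align*}
On substituting $\omega=(-1+i\sqrt3)/2$, one sees that the arguments of $m_3$ in \eqref{id4} and \eqref{id5} are the numbers $u_p(\theta)$ with $\theta^3=p$, for $p=2$ and $p=3$ respectively. The arguments in \eqref{id6} and \eqref{id7} are the numbers $v_p(\theta)$ with $\theta^3=p$ and $\theta$ non-real.

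\begin{pro}\label{cubic}
In each of the following cases, $t(\tau)=u_p(\theta)$ and $t(-1/(3\tau))=v_p(\theta)$.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{cccc}
p&\theta&\tau&-1/(3\tau)\\ \hline
2&\sqrt[3]2&\sqrt{-3}&\sqrt{-3}/9\\
2&\bar\omega\sqrt[3]2&(1+\sqrt{-3})/4&(-1+\sqrt{-3})/3\\
3&\sqrt[3]3&(1+3\sqrt{-3})/2&(-1+3\sqrt{-3})/42\\
3&\omega\sqrt[3]3&(1+3\sqrt{-3})/14&(-1+3\sqrt{-3})/6
\end{array}\]
\end{pro}

\begin{proof}
Let $z_2=\sqrt{-3}/3$ and $z_3=(1+\sqrt{-3})/6=-1/(3\omega)$. We know that $t(z_2)=54$. Since $k(\rho)=0$ and $-1/\rho=\omega-1$, rule \eqref{krules} gives $k(\omega-1)=-6$. So $t(\omega)=-216$, and $t(z_3)=24$ by \eqref{fricke}. The function $k$ is real at $z_2$ and at $3\omega$, where $q^{1/3}=e^{2\pi i\tau/3}$ is real. By \eqref{krules} it is then real at $z_3$ as well. Hence
\[k(z_2)=3\sqrt[3]2,\qquad k(z_3)=2\sqrt[3]3.\]

In the four cases we have $\tau\equiv-1/z\pmod 1$, with $z=z_2,\ z_2+1,\ z_3,\ z_3-1$ respectively. The value $\kappa=k(z)$ is $3\theta$ if $p=2$, and $2\theta$ if $p=3$. By \eqref{krules} and \eqref{fricke},
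\[t(\tau)=\Bigl(3+\frac{27}{\kappa-3}\Bigr)^3,\qquad t\Bigl(-\frac1{3\tau}\Bigr)=27+\frac{(\kappa-3)^4}{\kappa^3-27}.\]
As $1/(\kappa-3)=(\kappa^2+3\kappa+9)/(\kappa^3-27)$, these two numbers are
\begin{equation}\label{cubes}
\begin{aligned}
27(4+3\theta+3\theta^2)^3&\quad\text{and}\quad 27+3(\theta-1)^4&&\text{if }p=2,\\
-216(13+9\theta+6\theta^2)^3&\quad\text{and}\quad 27-\tfrac13(2\theta-3)^4&&\text{if }p=3.
\end{aligned}
\end{equation}
Expanding with $\theta^3=p$ gives $u_p(\theta)$ and $v_p(\theta)$.
\end{proof}

\section{The passage to cusp forms}\label{cusp}

We need the binary case of the classical theorem of Hecke and Schoeneberg on theta series.

\begin{pro}[{\cite[Chapter IX, \S4, Theorem 5]{Sch74}, \cite[Corollary 14.3.16]{CS17}}]\label{theta}
Let $S$ be a positive definite symmetric $2\times2$ integer matrix with even diagonal. Let $N$ be the least positive integer for which $NS^{-1}$ is integral with even diagonal. For a linear form $\ell$ and a vector $Y\in S^{-1}\Z^2$, the series
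\[\Theta_Y=\sum_{X\in Y+\Z^2}\ell(X)\,q^{X^{t}SX/2}\]
is a cusp form of weight $2$ for $\Gamma(N)$. If $\gamma=\left(\begin{smallmatrix}\gamma_1&\gamma_2\\\gamma_3&\gamma_4\end{smallmatrix}\right)\in\Gamma_0(N)$ and $\gamma_4>0$, then
\[\Theta_Y\big|_2\gamma=\Bigl(\frac{-\det S}{\gamma_4}\Bigr)e^{\pi i\gamma_1\gamma_2Y^tSY}\,\Theta_{\gamma_1Y}.\]
\end{pro}

The modularity statement below is a uniform version of the verification that \cite{TG25} carries out for $F_{108}$.

\begin{pro}\label{uniform}
Let $\mathcal Q(m,n)=am^2+bmn+cn^2$ be a primitive integral form of discriminant $-3f^2$, where $f$ is a positive integer, $0\leqslant b<a$ and $b\leqslant3c$. Let $F$ be the series \eqref{defF}, and put
\[N=\frac{27f^2}{\gcd(a,3b,9c)},\qquad\tau=\frac{b+f\sqrt{-3}}{6c}.\]
Then $F\in\mathcal S_2(\Gamma_0(N))$ and $F=q^c+O(q^{c+1})$. If $t(\tau)\in U$, then
\[m_3(t(\tau))=\frac{81cf}{4\pi^2}L(F,2).\]
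\end{pro}

\begin{proof}
In Proposition \ref{theta} take
\[S=\begin{pmatrix}2a&3b\\3b&18c\end{pmatrix},\qquad Y=\begin{pmatrix}0\\1/3\end{pmatrix},\qquad X=\begin{pmatrix}m\\n/3\end{pmatrix},\qquad\ell(X)=bm+2cn.\]
Then $X^tSX=2\mathcal Q(m,n)$, $SY\in\Z^2$, $Y^tSY=2c$ and $\det S=27f^2$. The level of $S$ is $N$, which is a multiple of $3f^2$ because $\mathcal Q$ is primitive. Since $\Theta_{-Y}=-\Theta_Y$, we have $F=\Theta_Y/(2c)$ and $\Theta_{\gamma_1Y}=\chi(\gamma_1)\Theta_Y$. Given $\gamma\in\Gamma_0(N)$, we may change its sign to make $\gamma_4>0$. Then $F|_2\gamma=\chi(\gamma_4)\chi(\gamma_1)F=F$, since $\gamma_1\gamma_4\equiv1\pmod3$.

The terms $(m,n)=(0,\pm1)$ of $F$ add up to $q^c$, and those with $n=0$ vanish. All other terms have $\mathcal Q(m,n)>c$. For $|n|=1$ this follows from $b<a$, and for $|n|\geqslant2$ from $\mathcal Q(m,n)\geqslant4c-b^2/a>c$.

Finally,
\[|3m\tau+n|^2=\frac{\mathcal Q(m,n)}c,\qquad\re(3m\tau+n)=\frac{bm+2cn}{2c},\qquad\im\tau=\frac{f\sqrt3}{6c}.\]
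In particular $|3\tau\pm1|^2=(a\pm b+c)/c>1$ and $0\leqslant\re\tau\leqslant1/2$, so $\tau\in\mathcal F'$. The absolutely convergent sum \eqref{RVformula} becomes
\[m_3(t(\tau))=\frac{81f}{16\pi^2}\sum_{(m,n)\ne(0,0)}\frac{\chi(n)(bm+2cn)}{\mathcal Q(m,n)^2}=\frac{81cf}{4\pi^2}L(F,2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every row of Table \ref{forms} satisfies the hypotheses on $\mathcal Q$ in Proposition \ref{uniform}, and $N$ and $81cf/4$ take the values asserted in the theorem. By Propositions \ref{quadratic} and \ref{cubic} and the rule $t(-\bar\tau)=\overline{t(\tau)}$, the number $t(\tau)$ is the argument of $m_3$ in the corresponding identity, or one of its two complex conjugate arguments. One of the two suffices, since conjugating $x$ and $y$ shows that $m_3(\bar t\,)=m_3(t)$.

It remains to see that the arguments lie in $U$. The inequality $|t|>27$ is obvious for all the real ones except $729-405\sqrt3$. In \eqref{id6} we have $|\im t|>5(1+\frac92)>27$, and in \eqref{id7} we have $\re t>96$. The map $t\mapsto27+729/(t-27)$ preserves the half plane $\re t>27$. Applied to $729+405\sqrt3$ and to the arguments in \eqref{id7}, it takes care of $729-405\sqrt3$ and of the non-real arguments in \eqref{id5}. Lastly, by \eqref{cubes}, the numbers $\alpha\pm i\beta$ are the cubes of $3(4\omega^{\mp1}+3\sqrt[3]2+3\omega^{\pm1}\sqrt[3]4)$, whose real part is
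\[-\tfrac32-\tfrac92\bigl(\sqrt[3]2-1\bigr)^2<-\tfrac32.\qedhere\]
\end{proof}

\section{Linking the Mahler measure to the lattice sum}\label{lattice}

The argument in this section is essentially that of Rodriguez Villegas \cite{RV99}. It needs one more standard identity of the cubic theory \cite[Chapter 33]{Ber98}: for small $q$,
\begin{equation}\label{hyper}
A={}_2F_1\Bigl(\frac13,\frac23;1;\frac{C^3}{A^3}\Bigr)=\sum_{n\geqslant0}\frac{(3n)!}{n!^3}\,t^{-n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{RVthm}]
Let $\Phi(\tau)$ be the right side of \eqref{RVformula}. Since $L(\chi,3)=4\pi^3/(81\sqrt3)$, the terms with $m=0$ contribute $2\pi\im\tau$ to it. The rows $m$ and $-m$ contribute equally. For $m\geqslant1$ and $w=3m\tau+n$ we have
\[\frac{\re w}{|w|^4}=-\frac{\im(w^{-2})}{6m\im\tau},\qquad
\sum_{n\in\Z}\frac{\chi(n)}{w^2}=-\frac{4\pi^2i\sqrt3}9\sum_{d\geqslant1}\chi(d)\,d\,q^{dm}.\]
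The second equality comes from $\sum_{j\in\Z}(z+j)^{-2}=-4\pi^2\sum_{d\geqslant1}de^{2\pi idz}$ at $z=m\tau\pm\frac13$. Therefore $\Phi=\re G$, where
\[G=-2\pi i\tau+9\sum_{d,m\geqslant1}\chi(d)\frac dm\,q^{dm}.\]
By \eqref{cubic2}, $DG=-B^3$.

On the other hand, for $|k|>3$ we can expand $\log\bigl(1-(x^3+y^3+1)/(kxy)\bigr)$ and take constant terms in $x$ and $y$. This gives $m_3(t)=\re H$, where
\[H=\log t-\sum_{n\geqslant1}\frac{(3n)!}{n\cdot n!^3}\,t^{-n}.\]
Put $t=t(\tau)$ with $\im\tau$ large. By \eqref{hyper}, $DH=A\cdot Dt/t=-B^3$. Since $\re(G-H)\to0$ as $\im\tau\to\infty$, formula \eqref{RVformula} holds for large $|t|$.

To finish, we show that both sides are harmonic functions of $t$ on the connected open set $U$. A zero of $Q_k$ on the unit torus gives $k=w_1+w_2+\overline{w_1w_2}$, where $w_1=x^2/y$ and $w_2=y^2/x$. This forces $|k|\leqslant3$ and
\[3+2\re k=|1+w_1+w_1w_2|^2\geqslant0.\]
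So $m_3$ is harmonic on $U$.

The two circular sides of $\mathcal F'$ are identified by $\tau\mapsto-\bar\tau$, so $t$ is real on them. Being injective on each, with $t(\rho)=0$ and $t(0)=27$, it maps each onto $[0,27)$. Hence $t$ maps the rest of $\mathcal F'$, with the vertical sides identified, biholomorphically onto $\C\setminus[0,27]$. The $1$-periodic harmonic function $\Phi$ is thus a harmonic function of $t$ on $\C\setminus[0,27]$, and this set contains $U$.
\end{proof}

\section{Closing remarks}\label{remarks}

The three earlier parameters $-216$, $54$ and $v_2(\sqrt[3]2)$ mentioned in the introduction all appeared in Section \ref{values}. They are covered by Proposition \ref{uniform}, with $(a,b,c)=(9,3,1)$, $(3,0,1)$ and $(1,0,3)$.

Tao and Guo derive two conjectures of Samart from \eqref{id4}, and a determinant formula over $\Q(\sqrt3)$ from \eqref{id3}, by decomposing the cusp forms into newforms. Those deductions apply unchanged. We have not revisited them, nor the result of \cite{TG25} on Samart's modified Mahler measure.

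The argument of Section \ref{values} is short because every point of Table \ref{forms} lies in $\Q(\sqrt{-3})$ and is joined to $\rho$ by an isogeny of small degree. The search in \cite{TG25} also lists CM points in other fields. These play no part in Theorem \ref{main}, and our argument does not address them.

\end{document}
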